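\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}
\title[The largest geometric non-classicality at a given energy]
{The largest geometric non-classicality at a given energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric degree of non-classicality of a pure field state is $1-m$, where $m$ is its largest squared overlap with a coherent state. It has been evaluated for special families, notably the photon-added coherent and squeezed vacuum states. Here we ask how large it can be among all states of mean photon number $\bar n$. We prove a sharp bound on the slope of the Husimi $Q$ function in terms of its height, and deduce that every one-mode state has $m\ge 1/[2({\rm e}-2)(\bar n+4-{\rm e})]$. Hexagonal grid states come within five per cent of this bound at high energy. The least overlap thus lies asymptotically between $0.6961/\bar n$ and $0.7306/\bar n$, whereas the two photon-added families never get below $[2\pi(\bar n+1)]^{-1/2}$. The grid states can be approached by alternating photon additions with displacements. For $M$ modes we find the high-energy constant up to a factor of order $\ln M$. For weak fields we obtain exact solutions. In particular, a single photon is the most non-classical state with $\bar n\le 1$, on any number of modes.
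\end{abstract}
\maketitle

\section{Introduction}

Since the work of Glauber \cite{Gl} and Sudarshan \cite{S}, a state of light has been called classical when it is a mixture of coherent states. Hillery proposed to quantify non-classicality by the distance to the set of such mixtures \cite{Hill}. For pure states this programme takes a simple form, because the only pure classical states are the coherent ones \cite{Cah}. One is led to the geometric degree
\begin{equation}
{\cal D}_Q(\Psi):=1-m(\Psi), \qquad m(\Psi):=\max_{\beta}|\langle\beta|\Psi\rangle|^2 ,
\label{def}
\end{equation}
which is fixed by the maximum of the Husimi function. It was computed for Fock, squeezed and cat states in Refs.~\cite{W,MB}. Nair used it to bound Hillery's trace distance, and showed that two photons spread over many modes can make $m$ arbitrarily small \cite{Nair}. Marian and Marian found ${\cal D}_Q$ in closed form for coherent and squeezed vacuum states with $p$ added photons \cite{MM}.

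These results concern particular states. They leave open how much non-classicality a given number of photons can provide. We therefore study
\begin{equation}
m_M(E):=\inf\{ m(\Psi):\ |\Psi\rangle \mbox{ is an $M$-mode pure state with } \bar n\le E \},
\label{mE}
\end{equation}
where $\bar n$ is the mean total photon number. The largest degree at energy $E$ is $1-m_M(E)$.

Some guidance is available from earlier work. The review \cite{Gold} conjectures that Fock states are extremal at fixed energy for a related quantity, the Wehrl entropy. They have $m\approx(2\pi \bar n)^{-1/2}$. On the other hand, a one-mode $Q$ function of height $m/\pi$ has at least the second moment of a uniform disc of that height, so that $m\ge 1/[2(\bar n+1)]$. The analogous bound for symmetric states of $N$ qubits is $1/(N+1)$ \cite{Martin,Aul}. Its order is attained by the polynomials of Ryll and Wojtaszczyk \cite{RW}.

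Such bounds treat $Q$ as if it could be flat. To improve them one must know how far its peaks rise above its mean. The best estimate of this kind that we know follows from the recent solution of Abrikosov's problem \cite{DS,Cheng}, which rests on Ref.~\cite{OAI}. It implies a peak-to-mean ratio of at least $1.159\ldots$ for periodic one-mode patterns. We raise this number to $1/({\rm e}-2)=1.392\ldots$ by an independent argument, which also applies to every normalizable state. The hexagonal pattern has a ratio below $1.4611$.

To state our results, let
\begin{equation}
\fl B_M:=M!\left(\frac{M}{M+1}\right)^{M},\qquad
\lambda_M:=M\int_0^1 (1-s)^{M-1}s\,{\rm e}^{1-s}\,{\rm d}s<\frac{{\rm e}}{M+1}.
\label{const}
\end{equation}
In particular $B_1=1/2$ and $\lambda_1={\rm e}-2$. We prove four statements.

\medskip
R1) {\em A universal bound.} Every $M$-mode pure state of finite energy satisfies
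\begin{equation}
m\ge \frac{B_M}{\lambda_M\,(\bar n+M+1-\lambda_M)^M}.
\label{R1}
\end{equation}
For one mode this reads $m\ge 1/[2({\rm e}-2)(\bar n+4-{\rm e})]$.

\medskip
R2) {\em Weak fields.} For every $M$,
\begin{equation}
m_M(E)=1-\frac{E}{2}\qquad (0\le E\le 2/3).
\label{R2a}
\end{equation}
For every $M$ and $E$,
\begin{equation}
m_M(E)\ge \frac{2-E}{{\rm e}},
\label{R2b}
\end{equation}
with equality when $1\le E<2$ and $M\ge 1+2{\rm e}(E-1)/(2-E)$. At $E=1$ the extremal states are exactly the one-photon states.

\medskip
R3) {\em Strong fields.} For one mode,
\begin{equation}
\fl 0.6961<\frac{1}{2({\rm e}-2)}\le\liminf_{E\to\infty}E\,m_1(E)\le\limsup_{E\to\infty}E\,m_1(E)<0.7306 .
\label{R3a}
\end{equation}
For $M$ modes there are finite constants $\kappa_M\le[1+o(1)]M\ln M$, as $M\to\infty$, such that
\begin{equation}
\fl \frac{M+1}{{\rm e}}<\frac{1}{\lambda_M}\le\liminf_{E\to\infty}\frac{E^M m_M(E)}{B_M}
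\le\limsup_{E\to\infty}\frac{E^M m_M(E)}{B_M}\le\kappa_M .
\label{R3b}
\end{equation}

\medskip
R4) {\em Photon addition.} The photon-added states of Ref.~\cite{MM} all have $m\ge[2\pi(\bar n+1)]^{-1/2}$. Let $m^{(p)}$ be the least overlap obtainable from a one-mode coherent state by at most $p$ photon additions, with arbitrary displacements between them. Then
\begin{equation}
1.392<\liminf_{p\to\infty}p\,m^{(p)}\le\limsup_{p\to\infty}p\,m^{(p)}<1.4611 .
\label{R4}
\end{equation}

\medskip
Section 2 bounds the slope of the $Q$ function, derives R1) and extends it to mixed states. Section 3 presents the extremal and nearly extremal states and proves R2)--R4). Section 4 summarizes the results and lists what remains undecided.

\section{Non-classicality and the slope of the $Q$ function}

We label the $M$-mode coherent states by $\beta\in\mathbb{C}^M$, write $D(\beta)$ for the displacement operator, and put ${\rm d}\mu:={\rm d}^{2M}\beta/\pi^M$. A pure state has the amplitude
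\begin{equation}
\langle\beta|\Psi\rangle=F(\beta^*)\,{\rm e}^{-|\beta|^2/2},
\label{Barg}
\end{equation}
where the Bargmann function $F$ is entire. It is convenient to rescale the $Q$ function to unit height, $u(\beta):=|\langle\beta|\Psi\rangle|^2/m$. Then $0\le u\le1$ and
\begin{equation}
m\int u\,{\rm d}\mu=1,\qquad m\int|\beta|^2u\,{\rm d}\mu=\bar n+M .
\label{mom}
\end{equation}
The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian in $\mathbb{R}^{2M}$. Since $\ln|F|$ is harmonic away from the zeros of $F$,
\begin{equation}
\Delta\ln u=-4M\qquad\mbox{wherever } u>0 .
\label{lap}
\end{equation}

We compare $u$ with the profile of a single photon, which is $g(|\beta|^2)$ with
\begin{equation}
g(s):=s\,{\rm e}^{1-s}.
\end{equation}
This function maps $[0,1]$ increasingly onto itself. Let $P_0$ and $P_1$ be the probabilities of finding zero and one photon in the state $|\Psi\rangle$. Our basic inequality is
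\begin{equation}
P_0=m\,g(s),\quad 0\le s\le1\quad\Longrightarrow\quad P_1\le m\,(1-s)^2{\rm e}^{1-s}.
\label{slope0}
\end{equation}

To prove it, note that $P_0=|F(0)|^2$ and $P_1=\sum_j|\partial_jF(0)|^2$. If $s=1$, the origin is a maximum of $u$, so $P_1=0$. Let $s<1$ and $\rho:=\sqrt s$. Choose the global phase so that $F(0)\ge0$, and a unit vector $v\in\mathbb{C}^M$ such that $\sum_jv_j\partial_jF(0)=\sqrt{P_1}$. Consider the entire function of one variable
\begin{equation}
f(w):=m^{-1/2}F\big((w-\rho)v\big)\exp\left(\rho w-\frac{\rho^2+1}{2}\right).
\end{equation}
The bound $|F(z)|\le\sqrt m\,{\rm e}^{|z|^2/2}$ gives $|f(w)|\le\exp[(|w|^2-1)/2]$. Hence $f$ maps the open unit disc into itself. Moreover,
\begin{equation}
f(\rho)=\rho,\qquad f'(\rho)=s+\sqrt{P_1/m}\;{\rm e}^{(s-1)/2}.
\end{equation}
By the Schwarz--Pick lemma, $|f'(\rho)|\le(1-|f(\rho)|^2)/(1-\rho^2)=1$. This is Eq.~(\ref{slope0}). Comparing a function with an extremal one through the Schwarz lemma is a classical device, and our model here is Bonk's distortion theorem for Bloch functions \cite{Bonk}.

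Displacements do not change $m$. Applying Eq.~(\ref{slope0}) to $D(-\beta)|\Psi\rangle$, and using $|\nabla u(0)|^2=4P_0P_1/m^2$, we obtain at every point of phase space
\begin{equation}
|\nabla u|^2\le4u\,(1-s)^2{\rm e}^{1-s},\qquad\mbox{where } u=g(s),\quad 0\le s\le 1.
\label{slope}
\end{equation}
The one-photon state of a single mode gives equality throughout the disc $|\beta|\le1$. The inequality is thus sharp at every height.

We next combine Eqs.~(\ref{lap}) and (\ref{slope}) into an inequality suitable for integration. Let $S$ be a random variable on $[0,1]$ with density $M(1-S)^{M-1}$, and denote its averages by $\mathbb{E}$. Then $\lambda_M=\mathbb{E}\,g(S)$, and the estimate in Eq.~(\ref{const}) follows from $g(S)<{\rm e}S$. Define a function $h$ on $[0,1]$ by
\begin{equation}
\fl h\big(g(s)\big):=\mathbb{E}\,g\big(s+(1-s)S\big)-\lambda_M
=\frac{M}{(1-s)^M}\int_s^1(1-\tau)^{M-1}g(\tau)\,{\rm d}\tau-\lambda_M .
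\label{h}
\end{equation}
Thus $h(0)=0$ and $h(1)=1-\lambda_M$. We differentiate the two expressions in turn, using $g'(s)=(1-s){\rm e}^{1-s}$. With $t=g(s)$, they give
\begin{eqnarray}
h'(t)=\mathbb{E}\left[(1-S)^2{\rm e}^{-(1-s)S}\right],
\label{h1}\\
h(t)-\frac{1}{M}(1-s)^2{\rm e}^{1-s}h'(t)=t-\lambda_M .
\label{h2}
\end{eqnarray}
By Eq.~(\ref{h1}), $h'$ is positive, increasing and continuous on $[0,1]$. So $h$ is convex, and $0\le h(t)\le(1-\lambda_M)t$. It is also analytic near $t=0$. The function
\begin{equation}
H(t):=\frac1M\int_0^t\frac{h(\tau)}{\tau}\,{\rm d}\tau
\end{equation}
is therefore twice continuously differentiable on $[0,1]$, with
\begin{equation}
0\le MH'(t)\le1-\lambda_M,\qquad 0\le MH(t)\le(1-\lambda_M)t .
\label{Hb}
\end{equation}
Where $u>0$ we have $\nabla H(u)=M^{-1}h(u)\nabla\ln u$. Equations (\ref{lap}), (\ref{slope}) and (\ref{h2}) then yield
\begin{equation}
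\frac14\Delta H(u)=-h(u)+\frac{h'(u)}{M}\,\frac{|\nabla u|^2}{4u}\le\lambda_M-u .
\end{equation}
The set $u>0$ is dense, so by continuity
\begin{equation}
u\le\lambda_M-\frac14\Delta H(u)\qquad\mbox{on all of }\mathbb{C}^M .
\label{key}
\end{equation}
In words, up to a Laplacian, a $Q$ function stays below the fraction $\lambda_M$ of its maximum.

We now prove R1). Multiply Eq.~(\ref{key}) by $R^2-|\beta|^2$ and integrate over the ball $|\beta|\le R$. In Green's identity the boundary term has a favourable sign, because $H\ge0$ and the weight vanishes on the sphere with a negative outward derivative. Together with Eqs.~(\ref{Hb}) and (\ref{mom}), this gives
\begin{equation}
\fl -\frac14\int_{|\beta|\le R}(R^2-|\beta|^2)\,\Delta H(u)\,{\rm d}\mu
\le M\int_{|\beta|\le R}H(u)\,{\rm d}\mu\le\frac{1-\lambda_M}{m}.
\end{equation}
The integral of the weight over the ball is $R^{2M+2}/(M+1)!$. Since the weight is negative outside the ball, Eq.~(\ref{mom}) leads to
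\begin{equation}
\fl R^2-\bar n-M\le m\int_{|\beta|\le R}(R^2-|\beta|^2)\,u\,{\rm d}\mu
\le\frac{m\lambda_MR^{2M+2}}{(M+1)!}+1-\lambda_M .
\end{equation}
Choose $R^{2M}=M!/(m\lambda_M)$. Then $MR^2/(M+1)\le\bar n+M+1-\lambda_M$, which is Eq.~(\ref{R1}). The lower bounds in R3) follow at once.

Three remarks complete this section.
\begin{enumerate}
\item The proof of Eq.~(\ref{key}) uses only the form (\ref{Barg}) and the boundedness of the amplitude. If $u$ is periodic, integration over a cell shows that its peak-to-mean ratio is at least $1/\lambda_M$.

\item The bound extends to mixed states. Let $\hat\rho=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$, and let the coherent state $|\beta_i\rangle$ attain $m(\Psi_i)$. Form the classical state $\hat\sigma=\sum_iq_i|\beta_i\rangle\langle\beta_i|$ with $q_i\propto p_i\,m(\Psi_i)$. Taking the obvious purifications, we find that the Uhlmann transition probability \cite{Uhl} obeys
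\begin{equation}
{\cal F}(\hat\rho,\hat\sigma)\ge\Big(\sum_i\sqrt{p_iq_i\,m(\Psi_i)}\Big)^2=\sum_ip_i\,m(\Psi_i).
\end{equation}
The right-hand side of Eq.~(\ref{R1}) is convex in $\bar n$. Hence Eq.~(\ref{R1}) holds for all states, with $m$ replaced by the maximal transition probability ${\cal F}_{\max}$ to a classical state. For pure states ${\cal F}_{\max}=m$.

\item Let $\delta$ be Hillery's distance, normalized to lie in $[0,1]$. One has $\delta\le\sqrt{1-{\cal F}_{\max}}$ for all states \cite{FG}, and $\delta\ge1-m$ for pure states \cite{Nair}. By R3) and remark (ii), the least value of $1-\delta$ at energy $E$ is also of exact order $E^{-M}$.
\end{enumerate}

\section{Extremal examples: few-photon states and grid states}

{\em Weak fields.} For every state, $\bar n\ge2-2P_0-P_1$. Equation (\ref{slope0}) therefore gives
\begin{equation}
2-\bar n\le2P_0+P_1\le m\,(1+s^2)\,{\rm e}^{1-s}\le{\rm e}\,m ,
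\label{chain}
\end{equation}
since $(1+s^2){\rm e}^{-s}$ is strictly decreasing on $[0,1]$. This proves Eq.~(\ref{R2b}). If $\bar n\le1$ and $m=1/{\rm e}$, all the steps in Eq.~(\ref{chain}) are equalities. Then $s=0$, so $P_0=0$ and $P_1=1$. Conversely, every one-photon state has $m=1/{\rm e}$.

For $1<E<2$ and $M\ge2$, consider the Bargmann function
\begin{equation}
F(z)=\sqrt{2-E}\,z_1+b\sum_{j=2}^Mz_j^2,\qquad b^2=\frac{E-1}{2(M-1)} .
\end{equation}
It is normalized and has $\bar n=E$. With $y=\sum_{j\ge2}|z_j|^2$,
\begin{equation}
|F(z)|\,{\rm e}^{-|z|^2/2}\le\left(\sqrt{(2-E)/{\rm e}}+by\right){\rm e}^{-y/2}.
\end{equation}
The right-hand side is largest at $y=0$ provided $4b^2\le(2-E)/{\rm e}$. This is the condition on $M$ in R2), under which Eq.~(\ref{R2b}) is thus an equality.

We turn to Eq.~(\ref{R2a}). Let $\bar n\le2/3$ and $\epsilon:=1-m>0$. Equation (\ref{R2b}) shows that $\epsilon<2/3$. The quantity $V:=\bar n-\sum_j|\langle\hat a_j\rangle|^2$ is invariant under displacements and does not exceed $\bar n$. Displace the state so that $Q$ is maximal at the origin. It takes the form $\sqrt m\,|0\rangle+\sqrt\epsilon\,|\Phi\rangle$, where $|\Phi\rangle$ contains at least two photons.

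Let $\nu\ge2$ be the mean photon number of $|\Phi\rangle$, and let $\Pi$ project on three or more photons. Then $\langle\Phi|\hat a_j|\Phi\rangle=\langle\Phi|\hat a_j\Pi|\Phi\rangle$. Since $n\le3(n-2)$ for $n\ge3$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_j|\langle\Phi|\hat a_j|\Phi\rangle|^2\le\sum_j\|\hat a_j\Pi|\Phi\rangle\|^2\le\min\{\nu,\,3(\nu-2)\}.
\end{equation}
Consequently,
\begin{equation}
V\ge\epsilon\left[\nu-\epsilon\min\{\nu,\,3(\nu-2)\}\right].
\end{equation}
If $1/3<\epsilon<2/3$, the bracket is smallest at $\nu=3$. Then $V\ge3\epsilon(1-\epsilon)>2/3$, which is impossible. Hence $\epsilon\le1/3$, the bracket is at least $2$, and $\epsilon\le\bar n/2$.

This bound is attained by the one-mode state $\sqrt{1-E/2}\,|0\rangle+\sqrt{E/2}\,|2\rangle$. Indeed, for $E\le2/3$ its Bargmann function obeys $|F(z)|\le\sqrt{1-E/2}\,(1+|z|^2/2)$, so that $m=1-E/2$. This completes the proof of R2).

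The optimality of $|1\rangle$ does not extend to all Fock states. The state $(|0\rangle+\sqrt5\,|6\rangle)/\sqrt6$ has $\bar n=5$, and its $6m$ is the squared maximum of $(1+x^3/12){\rm e}^{-x/2}$ over $x\ge0$. This function has one interior local maximum, at a root of $x^3-6x^2+12$ lying in $(5.5,6)$. Its value there is $x^2{\rm e}^{-x/2}/2<0.97$. So $m=1/6$, which is smaller than the value $0.175\ldots$ for $|5\rangle$.

\medskip
{\em From periodic patterns to states of finite energy.} Let $\phi\not\equiv0$ be a function of the form (\ref{Barg}) whose modulus is periodic with respect to a full lattice in $\mathbb{C}^M$. We normalize the cell average of $|\phi|^2$ to one and put $\kappa:=\max|\phi|^2$. We claim that
\begin{equation}
\limsup_{E\to\infty}E^Mm_M(E)\le\kappa B_M .
\label{upper}
\end{equation}
The proof cuts off the pattern and projects it back on the state space, as is done for rotating condensates \cite{ABN}.

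A bounded function of the form (\ref{Barg}) satisfies
\begin{equation}
\phi(\beta)=\int\langle\beta|\gamma\rangle\,\phi(\gamma)\,{\rm d}\mu(\gamma).
\label{rep}
\end{equation}
At $\beta=0$ this is the mean value property of $F$, and the general case follows by a displacement. Let $L:=\sqrt R$. Let $\chi(\gamma)$ equal $1$ for $|\gamma|\le R$, vanish for $|\gamma|\ge R+L$, and be linear in $|\gamma|$ in between. Define the unnormalized state
\begin{equation}
|\Psi_R\rangle:=\int\chi(\gamma)\,\phi(\gamma)\,|\gamma\rangle\,{\rm d}\mu(\gamma).
\label{PsiR}
\end{equation}
By Eq.~(\ref{rep}),
\begin{equation}
\big|\langle\beta|\Psi_R\rangle-\chi(\beta)\phi(\beta)\big|
\le\sqrt\kappa\int|\chi(\gamma)-\chi(\beta)|\,{\rm e}^{-|\gamma-\beta|^2/2}\,{\rm d}\mu(\gamma).
\end{equation}
The right-hand side is $O(1/L)$ uniformly in $\beta$. For $|\beta|>R+L$ it is also $O({\rm e}^{-(|\beta|-R-L)^2/4})$. Using periodicity inside the ball, we obtain, as $R\to\infty$,
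\begin{equation}
\int|\beta|^{2j}|\langle\beta|\Psi_R\rangle|^2{\rm d}\mu=[1+o(1)]\int_{|\beta|\le R}|\beta|^{2j}\,{\rm d}\mu\qquad(j=0,1).
\end{equation}
After normalization the state therefore has
\begin{equation}
\bar n=[1+o(1)]\frac{M}{M+1}R^2,\qquad m\le[\kappa+o(1)]\frac{M!}{R^{2M}} .
\label{asym}
\end{equation}
Eliminating $R$ proves Eq.~(\ref{upper}).

\medskip
{\em The hexagonal grid.} For one mode, take the lattice
\begin{equation}
\gamma_{jk}:=\left(2\pi/\sqrt3\right)^{1/2}\left(j+k\,{\rm e}^{{\rm i}\pi/3}\right)\qquad(j,k\in\mathbb{Z}),
\end{equation}
whose cell has $\mu$-measure one. The operators $\hat T_{jk}:=(-1)^{jk}D(\gamma_{jk})$ obey $\hat T_{jk}\hat T_{j'k'}=\hat T_{j+j',k+k'}$. Hence the function
\begin{equation}
\phi_\triangle(\beta):=\sum_{j,k}\langle\beta|\hat T_{jk}|0\rangle
\end{equation}
has a periodic modulus. It is the amplitude of an ideal hexagonal Gottesman--Kitaev--Preskill state \cite{GKP}, and also Abrikosov's triangular vortex lattice. Let us bound its peak-to-mean ratio.

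Put $q:={\rm e}^{-\pi/\sqrt3}=0.1630335\ldots$, so that ${\rm e}^{-|\gamma_{jk}|^2/2}=q^{j^2+jk+k^2}$. To get the Fourier coefficients of $|\phi_\triangle|^2$, we unfold the sum in $\phi_\triangle^*$ and use the identity
\begin{equation}
\int{\rm e}^{\gamma^*\beta-\gamma\beta^*}|\beta\rangle\langle\beta|\,{\rm d}\mu={\rm e}^{-|\gamma|^2/2}D(-\gamma).
\end{equation}
For $\gamma=\gamma_{jk}$ this gives
\begin{eqnarray}
\int_{\rm cell}|\phi_\triangle|^2\,{\rm e}^{\gamma^*\beta-\gamma\beta^*}{\rm d}\mu
&=&\int_{\mathbb{C}}\langle0|\beta\rangle\,\phi_\triangle(\beta)\,{\rm e}^{\gamma^*\beta-\gamma\beta^*}{\rm d}\mu\nonumber\\
&=&(-1)^{jk}q^{j^2+jk+k^2}\phi_\triangle(0).
\end{eqnarray}
The mean of $|\phi_\triangle|^2$ is thus $\phi_\triangle(0)=1+2q-6q^3+\cdots>0$. The normalized pattern is
\begin{equation}
U:=\frac{|\phi_\triangle|^2}{\phi_\triangle(0)}=\sum_{j,k}(-1)^{j+k+jk}q^{j^2+jk+k^2}x^jy^k,
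\label{U}
\end{equation}
where $x:=-\exp(\gamma_{10}\beta^*-\gamma_{10}^*\beta)$ and $y:=-\exp(\gamma_{01}\beta^*-\gamma_{01}^*\beta)$ have modulus one. The sign is positive only when both $j$ and $k$ are even.

The exponent $n=j^2+jk+k^2$ takes the values $0,1,3,4,7,\ldots$. Let $X:=|1+x+y|^2$ and $Y:=|1+x^2+y^2|^2$. The sums of $x^jy^k$ over the shells $n=1$ and $n=4$ are $X-3$ and $Y-3$. Squaring the first of these shows that the sum over the shell $n=3$ is $(X^2-8X+12-Y)/2$. Therefore
\begin{equation}
\fl U=1+3q-6q^3-3q^4-(q-4q^3)X-\frac{q^3}{2}X^2+\left(\frac{q^3}{2}+q^4\right)Y+\eta,
\label{U2}
\end{equation}
where $\eta$ collects the shells $n\ge7$. In such a shell $|j|\le\sqrt{4n/3}$, and each $j$ allows at most two values of $k$. The shell thus has at most $2n$ points, and
\begin{equation}
|\eta|\le\sum_{n\ge7}2n\,q^n=\frac{2q^7(7-6q)}{(1-q)^2}<6\times10^{-5}.
\end{equation}
The identity $1+x^2+y^2=(1+x+y)^2-2xy(1+x+y)^*$ gives $Y\le25X$. Since $25(q^3/2+q^4)<0.08<q-4q^3$, the terms of Eq.~(\ref{U2}) containing $X$ and $Y$ have a non-positive sum. We conclude that
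\begin{equation}
\kappa_\triangle:=\max U\le1+3q-6q^3-3q^4+6\times10^{-5}<1.4611 .
\label{kappa}
\end{equation}
Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{R3a}).

As a by-product, the states (\ref{PsiR}) have Wehrl entropy at least $-\ln m\ge\ln\bar n+O(1)$, while that of $|n\rangle$ is $\frac12\ln n+O(1)$. The conjecture of Ref.~\cite{Gold} therefore fails at large photon numbers.

\medskip
{\em Many modes.} A product of $M$ hexagonal patterns shows that $\kappa_M$ in Eq.~(\ref{R3b}) can be taken below $1.4611^M$. For large $M$ a random pattern does much better. Random choice is a standard way of obtaining holomorphic functions with a small maximum \cite{SZ}. We apply it on a torus of suitable size.

Let $d$ be a positive even integer and $\Lambda_d:=\sqrt{\pi d}\,(\mathbb{Z}+{\rm i}\mathbb{Z})^M$. The displacements $D(\gamma)$ with $\gamma\in\Lambda_d$ then multiply without phase factors. Let ${\cal V}_d$ be the space of functions of the form (\ref{Barg}) that they leave invariant:
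\begin{equation}
\phi(\beta)={\rm e}^{{\rm i}\,{\rm Im}(\gamma\cdot\beta^*)}\phi(\beta-\gamma)\qquad(\gamma\in\Lambda_d).
\end{equation}
We use the scalar product of $L^2({\rm d}\mu)$ on a cell, which has measure $d^M$. Folding Eq.~(\ref{rep}) onto the cell shows that ${\cal V}_d$ has the reproducing kernel $K_d(\beta,\beta')=\sum_{\gamma\in\Lambda_d}\langle\beta|D(\gamma)|\beta'\rangle$. On the diagonal,
\begin{equation}
\fl K_d(\beta,\beta)=\sum_{\gamma\in\Lambda_d}{\rm e}^{-|\gamma|^2/2+2{\rm i}\,{\rm Im}(\gamma\cdot\beta^*)}
\le\Theta_d:=\Big(\sum_{j\in\mathbb{Z}}{\rm e}^{-\pi dj^2/2}\Big)^{2M}.
\end{equation}
The cell average of $K_d(\beta,\beta)$ is one, so $N:=\dim{\cal V}_d=d^M$.

Choose $\phi$ uniformly on the sphere of ${\cal V}_d$ on which $|\phi|^2$ has cell average one. For a positive integer $n$, the expectation of $|\phi(\beta)|^{2n}$ is
\begin{equation}
\frac{n!\,N^nK_d(\beta,\beta)^n}{N(N+1)\cdots(N+n-1)}\le n!\,\Theta_d^n .
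\end{equation}
Some $\phi$ on this sphere thus has $\int_{\rm cell}|\phi|^{2n}{\rm d}\mu\le d^Mn!\,\Theta_d^n$. The function $\phi(\beta/\sqrt n)^n$ belongs to ${\cal V}_{nd}$, where its squared norm is $n^M\int_{\rm cell}|\phi|^{2n}{\rm d}\mu$. Its squared modulus is at most $\Theta_{nd}\le\Theta_d$ times that squared norm. Hence
\begin{equation}
\max|\phi|^2\le\Theta_d^{1+1/n}\,(nd)^{M/n}\,(n!)^{1/n}.
\end{equation}
Take $d=2\lceil\ln M\rceil$ and $n=\lceil M\ln M\rceil$. As $M\to\infty$, the first factor tends to $1$, the second tends to ${\rm e}$, and the third is $[1+o(1)]\,n/{\rm e}$. Equation (\ref{upper}) now completes the proof of R3).

\medskip
{\em Photon-added states.} We finally return to the states of Ref.~\cite{MM}. The Fock state $|p\rangle$ has the overlap $f_p:=p^p{\rm e}^{-p}/p!$, and Stirling's bound gives $f_p\ge[2\pi(p+1)]^{-1/2}$.

Adding $p\ge1$ photons to a coherent state of amplitude $\alpha\ge0$ gives a state with $\bar n\ge p$ and \cite{AT,MM}
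\begin{equation}
m=\max_{y\ge0}\frac{(\alpha+y)^{2p}\,{\rm e}^{-y^2}}{p!\,L_p(-\alpha^2)} .
\end{equation}
The Laguerre polynomial $L_p(-\alpha^2)$ is the coefficient of $y^p$ in ${\rm e}^{\alpha y}(\alpha+y)^p$. It is therefore at most $y^{-p}{\rm e}^{\alpha y}(\alpha+y)^p$ for every $y>0$. Choosing $y(\alpha+y)=p$, we find $m\ge f_p$.

For a squeezed vacuum of parameter $r$, the formulae of Ref.~\cite{MM} can be written as
\begin{equation}
\langle\hat a^p(\hat a^\dagger)^p\rangle=p!\,(\cosh r)^p\,\ell_p,\qquad m=\frac{f_p}{\cosh r}\,\frac{{\rm e}^{pr}}{\ell_p},
\end{equation}
where $\ell_p$ is a Legendre polynomial in $\cosh r$:
\begin{equation}
\ell_p=\frac1\pi\int_0^\pi(\cosh r+\sinh r\cos\theta)^p\,{\rm d}\theta .
\end{equation}
The $\ell_p$ are the moments of a positive variable with mean $\cosh r$ and maximum ${\rm e}^r$. So $\ell_p\le{\rm e}^{pr}$ and $\ell_{p+1}\ge\ell_p\cosh r$. It follows that $m\ge f_p/\cosh r$ and
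\begin{equation}
\bar n+1=(p+1)\cosh r\;\frac{\ell_{p+1}}{\ell_p}\ge(p+1)\cosh^2r .
\end{equation}
Both families therefore obey $m\ge[2\pi(\bar n+1)]^{-1/2}$.

Displacements between the additions change the picture. Up to an overall displacement, they produce the states $\prod_j(\hat a^\dagger-\zeta_j)|0\rangle$ with at most $p$ factors. These are all the states with at most $p$ photons \cite{Dakna}.

For the lower bound in Eq.~(\ref{R4}), we integrate Eq.~(\ref{key}) over the disc $|\beta|\le R$. On the boundary we use $|H'|\le1$ and $|\nabla u|\le2\sqrt{\rm e}$, which follow from Eqs.~(\ref{Hb}) and (\ref{slope}). This gives
\begin{equation}
\int_{|\beta|\le R}|\langle\beta|\Psi\rangle|^2\,{\rm d}\mu\le m\left[({\rm e}-2)R^2+\sqrt{\rm e}\,R\right].
\end{equation}
With at most $p$ photons, $|\beta|^2$ is distributed as a mixture of gamma laws whose means and variances do not exceed $p+1$. For $R^2=p+p^{2/3}$ the left-hand side thus tends to one uniformly, by Chebyshev's inequality. Hence $\liminf p\,m^{(p)}\ge1/({\rm e}-2)$.

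For the upper bound, take the hexagonal state (\ref{PsiR}) with $R+2L=\sqrt p$, and remove its components with more than $p$ photons. A coherent state with $|\gamma|\le R+L$ has probability at most
\begin{equation}
\exp\left[-\frac{(p-|\gamma|^2)^2}{2p}\right]\le{\rm e}^{-R/2}
\end{equation}
of containing more than $p$ photons, by the usual Poisson tail bound. The removed vector therefore has norm $O(R^2{\rm e}^{-R/4})$, and the estimate of $m$ in Eq.~(\ref{asym}) is unaffected. Since $R^2/p\to1$, we get $\limsup p\,m^{(p)}\le\kappa_\triangle$. This proves R4).

\section{Conclusions}

The maximum of the $Q$ function controls the slope of that function at every height, and the single photon is the extremal case. This one inequality limits the geometric non-classicality of all states, at both ends of the energy scale.

For weak fields it leads to exact answers. The best state is a superposition of zero and two photons up to $\bar n=2/3$, and a single photon at $\bar n=1$. With enough modes, the least overlap then decreases linearly and approaches zero at $\bar n=2$.

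For strong one-mode fields the least value of $1-{\cal D}_Q$ is of order $1/\bar n$, with a constant between $0.6961$ and $0.7306$. The photon-added coherent and squeezed vacuum states reach at best the order $\bar n^{-1/2}$. Photon addition itself is not the obstacle, since $p$ suitably displaced additions give $1-{\cal D}_Q<1.4611/p$ for large $p$.

We have not found the exact high-energy constant, nor proved that the limits in R3) and R4) exist. It is natural to ask whether the hexagonal grid is optimal, as it is for the quartic Abrikosov ratio. Also open are the logarithmic gap for many modes and the exact value of $m_M(E)$ outside the ranges covered by R2).

\end{document}
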